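\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\Atrg}{A^{\mathrm{tr}}_g}
\newcommand{\Mtrg}{M^{\mathrm{tr}}_g}
\newcommand{\Acogrg}{A^{\mathrm{cogr}}_g}
\newcommand{\Srt}{\widetilde{S}^g_{\geq 0}}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sspan}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

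\title{Balanced covers of tropical moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan covered the moduli space $\Atrg$ of principally polarized tropical abelian varieties by a complete fan for $g=2,3$, and left open the existence of a balanced cover for $g\geq4$. We show that, for every $g$, the space $\Atrg$ is the quotient of a balanced fan by a finite group. All weights are one, and nothing is subdivided: each cone of the fan is a copy of a secondary cone, with its lattice. The same holds for the moduli space of tropical curves and for the tropical Schottky locus. We also show that the fan covering $\Atrg$ can be taken complete if and only if $g\leq3$. For $g\geq4$ it cannot even be Cohen--Macaulay.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the gap between tropical moduli spaces and tropical varieties.

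The moduli space $\Mtrg$ of tropical curves and the moduli space $\Atrg$ of principally polarized tropical abelian varieties were constructed by Brannetti, Melo, and Viviani \cite{bmv} and by Chan \cite{chan}. They are stacky fans, glued from quotients of polyhedral cones by finite groups. They do not sit in a vector space, and they satisfy no balancing condition. Classically, one removes the stackiness of a moduli space by passing to a finite cover. Maclagan asked whether a finite cover can turn these tropical spaces into balanced fans; see \cite[Section 7]{chan}.

Chan gave a positive answer for $A^{\mathrm{tr}}_2$ and $A^{\mathrm{tr}}_3$. She covered them by the fans of $\mathbb P^3$ and $\mathbb P^6$, with every maximal cone mapping onto the maximal cell \cite[Theorem 7.1, Proposition 7.2]{chan}. These covers come from level structures, and she remarked that no construction was known for $g\geq4$. Since then, Chan, Melo, and Viviani \cite{cmv} have presented $\Mtrg$ and $\Atrg$ as quotients of infinite cone complexes by infinite groups. Assaf, Brandt, Bruce, Chan, and Vlad \cite{abbcv1,abbcv2} have developed tropical level structures in all genera and determined the topology of the resulting spaces in genus~2. We know of no earlier balanced cover of $\Atrg$ for any $g\geq4$.

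Here we answer the question in every genus. Theorem~\ref{t:main} says that each of $\Atrg$, $\Mtrg$, and the tropical Schottky locus $\Acogrg$ is the quotient of a balanced fan by a finite group, with its cells and their lattices unchanged. Theorem~\ref{t:complete} says that Chan's genera are the last in which a complete fan can do this for $\Atrg$, and Corollary~\ref{c:level} says that level structure alone never suffices when $g\geq4$. The main difficulty is that secondary cones need not be simplicial. Indeed, it is not clear at the outset that a given cone occurs as every maximal cone of some balanced fan. We prove this along the way.

Section 2 contains the definitions and the two main statements. In Section 3 we construct a finitely supported substitute for the Gaussian measure. In Section 4 we use it to balance any pure fan made of faces of a convex cone. In Section 5 we present our moduli spaces as finite quotients of such fans, which proves Theorem~\ref{t:main}. Section 6 treats complete fans. Numbered references to \cite{chan} follow its first arXiv version.

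\section{Galois covers of stacky fans}

We first fix the meaning of a finite cover. Cones are closed, pointed, and rational with respect to a given lattice. Fans are finite, except for the second Voronoi decomposition. A {\bf wall} of a pure fan is a cone of codimension one.

A pure fan is {\bf balanced} if, for each wall $\tau$,
\[ \sum_{\sigma\supsetneq\tau}u_{\sigma/\tau}\in\sspan\tau. \]
Here $u_{\sigma/\tau}$ is a lattice vector in $\sspan\sigma$ representing the primitive generator of the ray $\sigma/\tau$. This is the usual balancing condition \cite{ms} with all weights equal to one.

Recall from \cite[Sections 3 and 4]{chan} that a stacky fan $Y$ comes with finitely many cones $\overline{X_i}$ and maps $\alpha_i:\overline{X_i}\to Y$. For $\Atrg$, these cones represent the $GL_g(\Z)$-orbits of secondary cones in the space $\Srt$ of positive semidefinite forms with rational nullspace. The space $\Atrg$ is their disjoint union modulo $GL_g(\Z)$-equivalence. For $\Mtrg$, the cones are the orthants of edge lengths.

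\begin{definition}\label{d:cover}
A {\bf Galois cover} of a stacky fan $Y$ consists of a fan $\Sigma$, a finite group $G$ acting by lattice automorphisms that preserve $\Sigma$, and a map $\pi:|\Sigma|\to Y$, such that
\begin{enumerate}
\item $\pi$ induces a homeomorphism $|\Sigma|/G\to Y$, and
\item on each cone of $\Sigma$ we have $\pi=\alpha_i\circ L$, where $L$ is a linear isomorphism of that cone onto some $\overline{X_i}$ identifying their lattices.
\end{enumerate}
The cover is {\bf balanced} if $\Sigma$ is balanced. It is {\bf convex} if the cones of $\Sigma$ are faces of a single $G$-invariant full-dimensional cone.
\end{definition}

In particular, $\pi$ is a surjective morphism of stacky fans taking each maximal cone onto a maximal cell, as in \cite[Theorem 7.1]{chan}.

\begin{theorem}\label{t:main}
For every $g\geq1$, the space $\Atrg$ has a balanced Galois cover which is connected in codimension one. For every $g\geq2$, the spaces $\Mtrg$ and $\Acogrg$ have balanced Galois covers.
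\end{theorem}

\begin{theorem}\label{t:complete}
The space $\Atrg$ has a Galois cover by a complete fan if and only if $g\leq3$.
\end{theorem}

\begin{example}
Suppose $X$ is a pure fan of faces of the orthant $\R^n_{\geq0}$. The images of its cones under all changes of sign form a balanced fan, whose quotient by $\{\pm1\}^n$ is $X$. This is the easy case of Section 4. Nothing so simple works for a cone over a hexagon: by Euler's formula, no complete fan in $\R^3$ is made of such cones.
\end{example}

\section{Centered measures}

Let $E=\Q^s\otimes\R$ carry a rational inner product, and let $\cN$ be a finite set of nonzero rational vectors in $E$. If the standard Gaussian is restricted to a line, its barycenter is the point of that line nearest the origin. In this section we reproduce that property, for lines in the directions $\cN$, with finite support.

\subsection{Definition of centered families}
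A {\bf measure} will be a finitely supported function $\nu:E\to\R$, of any sign. We write $\delta_\xi$ for a point mass.

\begin{definition}
A measure $\nu$ is {\bf centered} if
\[ \sum_{\xi\in L}\nu(\xi)\langle\xi,n\rangle=0 \]
for every $n\in\cN$ and every affine line $L$ parallel to $n$. A {\bf centered family} consists of a finite set $K$ of rational vectors and polynomials $c_k$ on $E$, for $k\in K$, such that
\[ \nu_z=\sum_{k\in K}c_k(z)\,\delta_{z+k} \]
is centered for every $z\in E$. The family is {\bf positive at} $z_0$ if $0\in K$ and $c_k(z_0)>0$ for all $k\in K$.
\end{definition}

Centered measures are closed under linear combinations and under dilations $\xi\mapsto t\xi$ with $t\neq0$. They are also closed under convolution: write $\langle\xi+\eta,n\rangle=\langle\xi,n\rangle+\langle\eta,n\rangle$, and sum first over $\xi$ in one term and first over $\eta$ in the other. For rational $t>0$, we may {\bf rescale} a family by replacing $\nu_z$ with the dilation of $\nu_{z/t}$ by $t$. This replaces $K$ by $tK$.

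\begin{theorem}\label{t:family}
There is a centered family, with rational coefficients, that is positive at $0$.
\end{theorem}

The proof is by duality, and follows the classical pattern of a Harnack inequality combined with a Liouville theorem. We start with the latter.

\subsection{A Liouville theorem}
Let $\Lambda\subset E$ be a lattice of rational vectors of full rank, and let $Y$ be a coset of $\Lambda$ in $E$. A function on $Y$ is {\bf tempered} if it has at most polynomial growth. For $v\in\Lambda$, put $\Delta_vg(\xi)=g(\xi+v)-g(\xi)$.

\begin{lemma}\label{l:diff}
Let $g$ be a function on a coset of a lattice, and suppose that $\prod_{v\in V}\Delta_v^{a}\,g$ is tempered, where $V$ is a finite list of nonzero lattice vectors. Then $g$ is the sum of a tempered function and finitely many functions, each killed by a power of $\Delta_v$ for some nonzero lattice vector $v$.
\end{lemma}

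\begin{proof}
Since $\Delta_v$ divides $\Delta_{jv}$ in the group ring, we may replace parallel vectors by a common multiple and increase $a$. So assume that no two vectors in $V$ are parallel. Each $\Delta_v$ maps the tempered functions onto themselves, as one sees by summing along $v$ from the slab $0\leq\langle\xi,v\rangle<|v|^2$. After subtracting a tempered function, we may thus assume $\prod\Delta_v^ag=0$.

The space of all functions is the linear dual of the group ring, which is a unique factorization domain. The elements $\Delta_v^a$ are pairwise coprime, so their product generates the intersection of the ideals they generate. The annihilator of a finite intersection of subspaces is the sum of their annihilators, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:liouville}
Let $H=\sum_{n\in\cN}\langle\xi,n\rangle h_n(\xi)$ be a function on $Y$, where each $h_n$ is constant along lines parallel to $n$. If $H$ is tempered and nonnegative, then $H=0$.
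\end{lemma}

No growth condition is imposed on the individual $h_n$.

\begin{proof}
Let $S\neq0$ be a rational subspace, with orthogonal projection $p_S$. Call a polynomial on $S$ \emph{null} if its average over every sphere in $S$ centered at $0$ vanishes. Call a function $G$ on $Y$ \emph{$S$-null} if there are an integer $e$ and a lattice $\Lambda_S\subseteq\Lambda$ spanning $S$ with the following property: on each coset of $\Lambda_S$, the function $G$ is a null polynomial of degree at most $e$ in $p_S\xi$. Sums of $S$-null functions are $S$-null, and $\langle\xi,n\rangle h_n$ is $\R n$-null.

We claim that a tempered function which is a finite sum of null functions is a finite sum of tempered null functions. Write it as $\sum_SG_S$, with distinct subspaces $S$, a common degree bound $e$, and $G_S$ being $S$-null. Let $j$ be the least dimension that occurs. By descending induction on $j$, it suffices to write each $G_S$ with $\dim S=j$ as a tempered $S$-null function plus null functions for subspaces of dimension $j+1$.

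Fix such an $S$, and put $\Lambda'=\Lambda\cap S^\perp$. For every other subspace $S_1$ in the sum, pick $v\in\Lambda_{S_1}\setminus S$. Passing to a multiple, we may write $v=v'+v''$ with $v'\in\Lambda_S$ and $0\neq v''\in\Lambda'$. The operator $\prod_v\Delta_v^{e+1}$ kills every $G_{S_1}$, so $\prod_v\Delta_v^{e+1}G_S$ is tempered. Now $\Delta_{v''}^{2e+1}$ lies in the ideal generated by $\Delta_v^{e+1}$ and $\Delta_{v'}^{e+1}$, and the latter kills $G_S$. Hence $\prod_v\Delta_{v''}^{2e+1}G_S$ is tempered.

The set $Y$ is a finite union of cosets of $\Lambda_S\oplus\Lambda'$. On one of them, write
\[ G_S(\xi)=\sum_\alpha P_\alpha(p_S\xi)\,g_\alpha(p_{S^\perp}\xi), \]
where the $P_\alpha$ form a basis of the null polynomials of degree at most $e$. Each $g_\alpha(y)$ is a fixed linear combination of values $G_S(x+y)$ at finitely many fixed points $x\in S$. So $\prod_v\Delta_{v''}^{2e+1}g_\alpha$ is tempered, and Lemma~\ref{l:diff} applies to $g_\alpha$. The tempered part of $g_\alpha$ contributes a tempered $S$-null function. A part killed by a power of $\Delta_w$, with $0\neq w\in\Lambda'$, contributes a function which on each coset of $\Lambda_S\oplus\Z w$ equals $P_\alpha(p_S\xi)$ times a polynomial of bounded degree in $\langle\xi,w\rangle$. This function is $(S+\R w)$-null, since spheres in $S+\R w$ are sliced by spheres in $S$. Extending all these functions by zero to the other cosets proves the claim.

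Thus $H$ is a finite sum of tempered null functions. Let $\mu$ be the square of the Fourier transform of a nonnegative smooth radial bump supported in the ball of radius $\varepsilon$. Then $\mu\geq0$ is a radial Schwartz function whose Fourier transform is supported in the ball of radius $2\varepsilon$. Let $G$ be one of our tempered $S$-null summands. For small $\varepsilon$, Poisson summation shows that the sum of $G\mu$ over a coset of $\Lambda_S$ is a multiple of
\[ \int_SP(x)\mu(x+y)\,dx, \]
where $P$ is null and $y\in S^\perp$. This integral vanishes because $\mu(x+y)$ depends only on $|x|$. All sums converge absolutely, so $\sum_YH\mu=0$. Finally, $\mu$ is positive at any prescribed point when $\varepsilon$ is small enough. Hence $H=0$.
\end{proof}

\subsection{Construction of a positive family}
We prove Theorem~\ref{t:family} by induction on $\dim E$, the case $E=0$ being trivial. Suppose that $A\subseteq\cN$ spans a proper subspace $S$. Take a family on $S$ that is centered for $A$ and positive at $0$, and compose its coefficients with $p_S$. We obtain
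\begin{equation}\label{e:lower}
\text{a family on $E$, centered for $A$ and positive at every point of $S^\perp$.}
\end{equation}
In particular, we may assume that $\cN$ spans $E$.

\begin{lemma}\label{l:harnack}
There are a rational lattice $\Lambda$ of full rank and constants $\kappa\geq1$ and $0<\rho<1$ with the following property. For every $\xi\in E$ with $|\xi|\geq1$, there is a centered measure $\nu$, supported on $\xi+\Lambda$ in the ball of radius $\kappa|\xi|$, such that
\[ \nu(\xi)\geq1,\qquad\sum_\eta|\nu(\eta)|\leq\kappa,\qquad\nu(\eta)\geq0\ \text{ whenever }|\eta|>\rho|\xi|. \]
\end{lemma}

\begin{proof}
Fix $z_0\neq0$, and let $A=\{n\in\cN:\langle z_0,n\rangle=0\}$. Take a family $m_z=\sum_{k\in K}c_k(z)\delta_{z+k}$ as in \eqref{e:lower}. It is positive at $z_0$, and remains so after rescaling. Choose $e$ with $\deg c_k\leq e-2$ for all $k$. For $n\in\cN\setminus A$, choose a rational multiple $b_n$ of $n$ with $\langle z_0,b_n\rangle<0$. For $j\in\{0,\dots,e\}^{\cN\setminus A}$, write $jb=\sum j_nb_n$, and set
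\[ \nu_z=\sum_j\Bigl(\prod_{n\notin A}(-1)^{j_n}\binom e{j_n}\Bigr)m_{z+jb}. \]
Each term is centered for $A$. Now let $n\notin A$, and fix $k$ and all entries of $j$ except $j_n$. The points $z+jb+k$ then lie on a line parallel to $n$. Moreover, $c_k(z+jb)\langle z+jb+k,n\rangle$ is a polynomial of degree less than $e$ in $j_n$, so its $e$-th difference vanishes. Thus $\nu_z$ is centered for all of $\cN$.

Take the $b_n$ so small that $|z_0+jb|<|z_0|$ for all $j\neq0$. Then rescale $m$ so that $|z_0+jb+k|<|z_0|$ for all $j\neq0$ and $k\in K$. The term $j=0$ is positive. So a constant multiple of $\nu_z$ satisfies the required bounds, with $\xi=z$, uniformly for $z$ near $z_0$.

Cover the shell $1\leq|z|\leq2$ by finitely many such neighborhoods. Let $\Lambda$ contain all the rational vectors $jb+k$ that occur for them. Given $\xi$, put $t=\lfloor|\xi|\rfloor$, and dilate the measure attached to $\xi/t$ by the integer $t$.
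\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
We first show that every coset $Y$ of $\Lambda$ supports a nonzero nonnegative centered measure. Suppose not, and let $Y_R=\{\xi\in Y:|\xi|\leq R\}$. The centered measures supported on $Y_R$ form a subspace meeting the nonnegative orthant only in $0$. By linear programming duality, they are all annihilated by some strictly positive function $H_R$ on $Y_R$.

Fix $R_0\geq1$ with $Y_{R_0}\neq\emptyset$, and for $R\geq R_0$ normalize $H_R$ to have maximum $1$ on $Y_{R_0}$. Lemma~\ref{l:harnack} gives
\[ H_R(\xi)\leq\kappa\max_{|\eta|\leq\rho|\xi|}H_R(\eta)\qquad\text{for }R_0<|\xi|\leq R/\kappa. \]
Iterating, we bound $H_R(\xi)$ for $|\xi|\leq R/\kappa$ by a polynomial in $|\xi|$ that is independent of $R$. So along some sequence $R\to\infty$, the $H_R$ converge pointwise to a nonzero, nonnegative, tempered function $H$.

The function $H$ annihilates every centered measure on $Y$. These measures form the kernel of the linear map
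\[ \nu\longmapsto\Bigl(\sum_{\xi\in L}\nu(\xi)\langle\xi,n\rangle\Bigr)_{n,L}, \]
so the functional $H$ factors through this map. That is, $H=\sum_n\langle\xi,n\rangle h_n$ with $h_n$ constant along lines parallel to $n$. This contradicts Lemma~\ref{l:liouville}.

Next we let the coset vary. For a finite nonempty $K\subset\Lambda$, let $Z_K$ be the set of $z$ such that $z+K$ is the support of a nonnegative centered measure. The countably many sets $Z_K$ cover $E$, so one of them is Zariski dense. For this $K$, the measure $\sum c_k\delta_{z+k}$ is centered exactly when $B(z)c=0$, for a matrix $B(z)$ whose entries are affine in $z$. Choose $z_0\in Z_K$ at which $B$ has its generic rank. By Cramer's rule, a positive solution at $z_0$ extends to a polynomial solution $c(z)$. Call the resulting centered measures $\nu_z$.

Convolve $\nu_{z_0+z}$ with the reflection of $\nu_{z_0}$ in the origin. The result is a centered family supported on $z+(K-K)$, and it is positive at $0$. Being a centered family is a system of rational linear conditions on the coefficients of the polynomials. We may therefore perturb these coefficients to be rational.
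\end{proof}

\section{Balancing a convex fan}

We now turn convex Galois covers into balanced ones. Let $W_\Z$ be a lattice, with dual lattice $M$, and let $C$ be a full-dimensional cone in $W=W_\Z\otimes\R$. Let $\Gamma$ be a finite group acting on $W_\Z$ and preserving $C$.

\begin{theorem}\label{t:balance}
Let $X$ be a $\Gamma$-invariant fan of faces of $C$, pure of positive dimension. Then $X$ has a balanced Galois cover $\pi:|\Sigma|\to|X|$, with group $G_0$, such that the action of $G_0$ extends to an action of a semidirect product $G_0\rtimes\Gamma$ and $\pi$ is $\Gamma$-equivariant. If $X$ is connected in codimension one, then so is $\Sigma$.
\end{theorem}

Taking $X$ to consist of all faces of $C$, we see that \emph{for every cone $C$, there is a balanced fan all of whose maximal cones are isomorphic to $C$.}

Fix a $\Gamma$-invariant rational inner product on $W$. Choose primitive vectors $\ell_1,\dots,\ell_F\in M$ that are nonnegative on $C$, generate $M$, and include the functionals defining the facets of $C$. Define $n_f\in W$ by $\langle n_f,\cdot\rangle=\ell_f$. For $A\subseteq\{1,\dots,F\}$, put $W_A=\bigcap_{f\in A}\ker\ell_f$. Each $W_A$ meets $C$ in a face.

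\subsection{A system of linear maps}
We shall permute the members of a list of linear maps. The list must satisfy an averaging property, which gives balancing, and a genericity property, which prevents cones from crossing.

\begin{proposition}\label{p:maps}
There are integers $N,n$ and maps $\omega_1,\dots,\omega_n\in\Hom(W_\Z,\Z^N)$, with repetitions allowed, such that:
\begin{enumerate}
\item[(a)] The coordinates of the $\omega_i$ generate $M$.
\item[(b)] If $\omega_i(x)=\omega_j(y)$ with $x,y\in W$, then $x=y$. Moreover, each $\ker(\omega_i-\omega_j)$ is one of the subspaces $W_A$.
\item[(c)] For all $i$ and $f$, we have $\sum_j\omega_j(n_f)=0$, where the sum is over those $j$ for which $\omega_j=\omega_i$ on $\ker\ell_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{t:family} to $E=W^*$ and $\cN=\{\ell_1,\dots,\ell_F\}$, and rescale so that $K\subset M$. Let $N=2F+2\dim W$, and identify $E^N$ with $\Hom(W,\R^N)$. For $t\in\R^N$, let $t\ell_f$ denote the map $x\mapsto\ell_f(x)t$. For $k\in K^N$ and $z\in E^N$, put $c_k(z)=\prod_{i}c_{k_i}(z_i)$, and put $c_k=0$ for all other $k\in M^N$. Since $\ell_f$ is primitive, the family being centered gives
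\begin{equation}\label{e:line}
\sum_{t\in\Z^N}c_{k+t\ell_f}(z)\,(k+t\ell_f+z)(n_f)=0\qquad(k\in M^N,\ z\in E^N).
\end{equation}
Choose $e$ greater than the degree of every $c_k$.

\emph{A modulus.} Choose an integer $p$ so large that, for all $A$ and all $k,k'\in K$, the restriction $(k-k')|_{W_A}$ is divisible by $p$ in the lattice $M|_{W_A}$ only if it is zero.

\emph{Point sets.} Choose a ball about $0$ in $\R^N$ so small that $c_k(\sum_fa_f\ell_f)>0$ for all $k\in K^N$ whenever every $a_f$ lies in the ball. Inside it, fix a finite rational grid $P$ on which no nonzero polynomial of degree at most $e$ vanishes. The evaluations at the points of $P$ span the dual of the space of such polynomials. Hence every sufficiently small rational perturbation $P'$ of $P$ carries positive rational weights $w$ with
\begin{equation}\label{e:cub}
\sum_{a\in P'}w(a)\varphi(a)=\sum_{a\in P}\varphi(a)\qquad\text{whenever }\deg\varphi\leq e.
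\end{equation}
For a large integer $q$, we choose such perturbations $P_{f,r}\subset\frac1q\Z^N$, for all $1\leq f\leq F$ and $r\in(\Z/p)^N$, so that:
\begin{itemize}
\item the sets $P_{f,r}$ are pairwise disjoint, and any $2F$ or fewer points of their union are linearly independent modulo $\im k+\im k'$, for all $k,k'\in K^N$;
\item each $P_{f,0}$ contains two points whose difference is $\frac1q$ times a primitive vector.
\end{itemize}
To do this, choose the points one at a time. Each must avoid a number of proper subspaces that is bounded independently of $q$. This excludes a proportion $O(1/q)$ of the available positions, whereas the primitivity condition leaves a proportion bounded away from zero.

\emph{The maps.} Let $I$ be the finite set of triples $(k,r,a)$, where $k\in K^N$, $r=(r_f)\in((\Z/p)^N)^F$, and $a=(a_f)$ satisfy
\[ k\equiv\sum_fr_f\ell_f\pmod{pM^N},\qquad a_f\in P_{f,r_f}. \]
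To each triple attach the linear map and the positive rational weight
\[ \omega=k+\sum_fa_f\ell_f,\qquad c_k\Bigl(\sum_fa_f\ell_f\Bigr)\prod_fw(a_f). \]
Our list consists of the integral maps $q\omega$, repeated in proportion to their weights.

For (a), take $k=0$ and $r=0$, and let $a_f$ vary between the two special points of $P_{f,0}$. The coordinates of the difference of the two maps $q\omega$ generate $\Z\ell_f$, and the $\ell_f$ generate $M$.

For (b), let $\omega,\omega'$ come from $(k,r,a)$ and $(k',r',a')$, and let $A=\{f:a_f\neq a'_f\}$. If $\omega(x)=\omega'(y)$, then
\[ \sum_f\bigl(\ell_f(x)a_f-\ell_f(y)a'_f\bigr)\in\im k+\im k'. \]
By linear independence, $\ell_f(x)=\ell_f(y)=0$ for $f\in A$, and $\ell_f(x)=\ell_f(y)$ for $f\notin A$. Thus $x=y\in W_A$. Conversely, for $f\notin A$ we have $r_f=r'_f$, because the point sets are disjoint. So $(k-k')|_{W_A}$ is divisible by $p$, and is therefore zero. It follows that $\omega=\omega'$ on $W_A$.

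For (c), fix $f$ and partition $I$ into blocks. The block of $(k,r,a)$ consists of the triples obtained as follows: for some $t\in\Z^N$, replace $k$ by $k+t\ell_f$, replace $r_f$ by $r_f+t$, and replace $a_f$ by any point of $P_{f,r_f+t}$. The restriction of $\omega$ to $\ker\ell_f$ is constant on a block, so it suffices to show that the weighted sum of $\omega(n_f)$ over a block vanishes. Put $z(a)=\sum_{f'}a_{f'}\ell_{f'}$. Up to a constant factor, this sum is
\[ \sum_{t}\ \sum_{a_f\in P_{f,r_f+t}}w(a_f)\,c_{k+t\ell_f}(z(a))\,\bigl(k+t\ell_f+z(a)\bigr)(n_f). \]
By \eqref{e:cub}, we may replace the inner sum by an unweighted sum over $P$, which does not depend on $t$. Exchanging the two sums and applying \eqref{e:line} gives zero.
\end{proof}

\subsection{Construction of the fan}
For a face $\tau$ of $C$, let $p_\tau$ be the orthogonal projection onto $\sspan\tau$. Write $i\sim_\tau j$ if $\omega_i=\omega_j$ on $\tau$. The orthogonal complement of $\tau$ is spanned by the $n_f$ with $\ell_f|_\tau=0$. For each such $f$, every class of $\sim_\tau$ is a disjoint union of index sets of the kind appearing in (c). Hence
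\begin{equation}\label{e:avg}
\text{the average of $\omega_j(x)$ over all $j\sim_\tau i$ equals $\omega_i(p_\tau x)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:balance}]
Define
\[ \Phi:W\longrightarrow(\R^N)^{\Gamma\times\{1,\dots,n\}},\qquad\Phi(x)=\bigl(\omega_i(\gamma^{-1}x)\bigr)_{\gamma,i}. \]
By (a), $\Phi$ embeds $W_\Z$ as a saturated sublattice of the standard lattice. The group $(S_n)^\Gamma\rtimes\Gamma$ acts on the target by permuting the factors, and $\Phi$ is $\Gamma$-equivariant. For a wall $\tau$ of $X$, let $G_\tau$ be the pointwise stabilizer of $\Phi(\tau)$ in $(S_n)^\Gamma$. Let $G_0$ be the group generated by the $G_\tau$; it is normalized by $\Gamma$. Set
\[ \Sigma=\{h\Phi(\sigma):h\in G_0,\ \sigma\in X\}. \]

By (b), the equation $h\Phi(x)=\Phi(y)$ forces $x=y$. Also by (b), the set of $x$ with $h\Phi(x)=\Phi(x)$ is an intersection of subspaces $\gamma W_A$, so it meets $C$ in a face $C_h$. Therefore
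\[ h\Phi(\sigma)\cap\Phi(\sigma')=\Phi(\sigma\cap\sigma'\cap C_h), \]
and this is a face of both cones. So $\Sigma$ is a fan. The formula $\pi(h\Phi(x))=x$ defines a $\Gamma$-equivariant Galois cover of $X$ with group $G_0$.

It is enough to check balancing at the walls $\Phi(\tau)$. By the previous paragraph, the maximal cones containing $\Phi(\tau)$ are the cones $h\Phi(\sigma)$ with $\sigma\supsetneq\tau$ and $h\in G_\tau$. They form one $G_\tau$-orbit for each $\sigma$, and an element of $G_\tau$ that preserves $\Phi(\sigma)$ fixes it pointwise. Fix $\sigma$ and put $u=u_{\sigma/\tau}$. The primitive normal vectors of the cones in this orbit are the vectors $h\Phi(u)$, so their sum is a multiple of the average of $h\Phi(u)$ over $G_\tau$.

The $\gamma$-th factor of $G_\tau$ is the product of the symmetric groups on the classes of $\sim_{\gamma^{-1}\tau}$. By \eqref{e:avg}, the $(\gamma,i)$-component of the average is
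\[ \omega_i(p_{\gamma^{-1}\tau}\gamma^{-1}u)=\omega_i(\gamma^{-1}p_\tau u). \]
Thus the average is $\Phi(p_\tau u)$, which lies in $\sspan\Phi(\tau)$. So $\Sigma$ is balanced.

Finally, $\Phi(X)$ and $h\Phi(X)$ share a wall whenever $h\in G_\tau$, and these elements generate $G_0$. This gives the statement about connectedness.
\end{proof}

\section{Convex covers via level structure}

It remains to find convex Galois covers of our moduli spaces. For $\Atrg$ we use a level structure, together with some functions read off from Delone subdivisions.

We use the following facts from Voronoi reduction theory; see \cite{voronoi} and \cite[Chapter 2]{v}. The secondary cones form a fan with support $\Srt$, with finitely many $GL_g(\Z)$-orbits. Its maximal cones $\sigma_D$, which we take to be closed, are full-dimensional and are indexed by Delone triangulations $D$. A form $Q\in\Srt$ lies in $\sigma_D$ exactly when $\Del(Q)$ coarsens $D$. We write $\Sym_g$ for the space of symmetric matrices, with its lattice of integer matrices.

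\subsection{Conewise linear functions}
For $Q\in\Srt$, let $F_Q:\R^g\to\R$ be the lower convex envelope of the values $Q(x)=x^TQx$ at $x\in\Z^g$. Its domains of linearity are the cells of $\Del(Q)$, and $F_Q-Q$ is $\Z^g$-periodic. Put
\[ \psi(Q)=\int_{\R^g/\Z^g}(F_Q-Q). \]
This is a periodic version of the function that defines a secondary polytope \cite{gkz}; compare \cite{alexeev}. It is $GL_g(\Z)$-invariant.

Given a Delone triangulation $D$, let $F_Q^D$ be the function that interpolates $Q|_{\Z^g}$ affinely on the simplices of $D$. Then $\psi_D(Q)=\int(F^D_Q-Q)$ is a rational linear function on $\Sym_g$. Since $F_Q^D\geq F_Q$, we have
\begin{equation}\label{e:psi}
\psi_D(Q)\geq\psi(Q)\ \text{ on $\Srt$, with equality exactly on $\sigma_D$.}
\end{equation}

Now suppose $Q\in\sigma_D$. Across a $(g-1)$-simplex $s$ of $D$ with primitive integer normal $u$, the gradient of $F_Q$ jumps by $2t_s(Q)u$. Here $t_s$ is a rational linear function that is nonnegative on $\sigma_D$. For a primitive vector $u\in\Z^g$, taken up to sign, put
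\[ J_u(Q)=\sum_st_s(Q)\vol(s). \]
The sum is over the simplices with normal $u$, modulo translation, and the volume is normalized so that $u^\perp\cap\Z^g$ has covolume one. Then $2J_u(Q)uu^T$ is the mass, on the torus, of the part of the distributional Hessian of $F_Q$ carried by hyperplanes normal to $u$. So $J_u$ does not depend on $D$, and $J_{\gamma u}(\gamma Q\gamma^T)=J_u(Q)$ for $\gamma\in GL_g(\Z)$. The Hessian of the periodic function $F_Q-Q$ has mean zero, whence
\begin{equation}\label{e:J}
Q=\sum_uJ_u(Q)\,uu^T.
\end{equation}
On zonotopal cones this is the familiar decomposition into forms of rank one, whose coefficients are the conorms of Conway and Sloane \cite{cs,mandelshtam}.

Let $U(Q)$ be the finite set of $\pm u$ with $J_u(Q)\neq0$. For a secondary cone $\sigma$, let $U(\sigma)$ be the finite union of the sets $U(Q)$ with $Q\in\sigma$.

\subsection{A convex cover for $\Atrg$}
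Consider the $g\times l$ matrices, for all $l$, whose columns represent distinct elements of some $U(\sigma)$. There are finitely many up to $GL_g(\Z)$, so only finitely many row lattices occur. We may therefore choose a positive integer $m$ such that:
\begin{enumerate}
\item[(m1)] distinct row lattices among these, in the same $\Z^l$, have distinct images in $(\Z/m)^l$;
\item[(m2)] each $U(\sigma)$ injects into $\mathcal P=(\Z/m)^g/\pm1$;
\item[(m3)] $mJ_u(Q)\in\Z$ for all $u$ and all integer matrices $Q\in\Srt$.
\end{enumerate}
Define
\[ \Psi:\Srt\longrightarrow\R^{\mathcal P}\times\R,\qquad\Psi(Q)=\Bigl(\bigl(\textstyle\sum_{u\equiv a}J_u(Q)\bigr)_{a\in\mathcal P},\ \psi(Q)\Bigr). \]
This map is rational and linear on each secondary cone. It is equivariant for $GL_g(\Z)$, which acts on the target through a finite group $\Gamma$. Hence there are only finitely many cones $\Psi(\sigma)$. Let $X$ be the set of these cones, let $C$ be the cone they generate, and let $W=\sspan C$. Let $W_\Z$ be the lattice generated by the images of the integer matrices in $\Srt$. The cone $C$ is pointed, since its $\mathcal P$-coordinates are nonnegative and, by \eqref{e:J}, vanish simultaneously only at $0$.

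\begin{proposition}\label{p:ag}
The cones of $X$ are faces of $C$, and $\Psi(Q)\mapsto[Q]$ is a convex Galois cover $|X|\to\Atrg$ with group $\Gamma$.
\end{proposition}

\begin{proof}
Fix a maximal cone $\sigma=\sigma_D$, and let $\mathcal P_\sigma$ be the image of $U(\sigma)$ in $\mathcal P$. Choose a representative $u_a\in\Z^g$ of each $a\in\mathcal P$, taking it from $U(\sigma)$ when $a\in\mathcal P_\sigma$. Define a linear map
\[ R:W\to\Sym_g,\qquad R\bigl((x_a)_a,y\bigr)=\sum_ax_au_au_a^T. \]
By \eqref{e:J} and (m2),
\begin{equation}\label{e:R}
R\Psi(Q)=Q\quad\text{whenever }U(Q)\subseteq U(\sigma).
\end{equation}
In particular, $\Psi$ is injective on $\sigma$. If $u\equiv a$, then $uu^T\equiv u_au_a^T\pmod m$. So by \eqref{e:J} and (m3), $R\Psi(Q)-Q$ is integral for every integral $Q\in\Srt$. Thus $R$ is integral on $W_\Z$, and $\Psi$ identifies the lattices of $\sigma$ and $\Psi(\sigma)$.

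We claim that if $\Psi(Q)$ has zero coordinates on $\mathcal P\setminus\mathcal P_\sigma$, then $Q$ is equivalent to a form $Q'$ with
\[ U(Q')\subseteq U(\sigma)\quad\text{and}\quad\Psi(Q')=\Psi(Q). \]
Indeed, write $U(Q)=\{\pm u_1,\dots,\pm u_l\}$, and choose $u_i'\equiv u_i\pmod m$ with $\pm u_i'\in U(\sigma)$. The $\pm u_i'$ are distinct by (m2). The matrices $(u_i)$ and $(u'_i)$ have the same row lattice by (m1), so they have the same Hermite normal form. Hence there is $\gamma\in GL_g(\Z)$ with $\gamma u_i=u_i'$ for all $i$. The form $Q'=\gamma Q\gamma^T$ has the required properties.

Let $C'$ be the face of $C$ on which the coordinates in $\mathcal P\setminus\mathcal P_\sigma$ vanish. By the claim, $C'$ is generated by the points $\Psi(Q')$ with $U(Q')\subseteq U(\sigma)$. At such a point, the linear function $\psi_D\circ R-y$ takes the value $\psi_D(Q')-\psi(Q')$. By \eqref{e:psi}, this function is nonnegative on $C'$ and cuts out $\Psi(\sigma)$. So $\Psi(\sigma)$ and all its faces are faces of $C$.

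Finally, suppose $\Psi(Q)=\Psi(Q_1)$ with $Q_1\in\sigma$. The claim and \eqref{e:R} show that $Q$ is equivalent to $Q'=R\Psi(Q)=Q_1$. So $\Psi(Q)\mapsto[Q]$ is well defined, and it induces a bijection $|X|/\Gamma\to\Atrg$. This bijection and its inverse lift to linear maps on each cone, so both are continuous.
\end{proof}

\subsection{A convex cover for $\Mtrg$}
Here the cones are orthants, and we need only a finite simplicial complex that remembers the combinatorial types. We borrow a parity device from work of Hubi\v cka, Kone\v cn\'y, and Ne\v set\v ril on extending partial automorphisms \cite{hkn}.

\begin{proposition}\label{p:mg}
For $g\geq2$, the space $\Mtrg$ has a convex Galois cover.
\end{proposition}

\begin{proof}
Let $n=3g-3$. Let $T$ be the set of isomorphism classes of combinatorial types of genus $g$ with at least one edge, with edges labeled by distinct elements of $\{1,\dots,n\}$. Write $I(t)$ for the set of labels of $t\in T$. For $\emptyset\neq J\subseteq I(t)$, let $t|J$ be the result of contracting the edges whose labels are not in $J$.

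Let $V$ be the set of pairs $(i,\chi)$, where $i$ is a label and $\chi$ is a function from $\{s\in T:i\in I(s)\}$ to $\Z/2$. A \emph{lift} of $t$ is a subset $\{(i,\chi_i):i\in I(t)\}$ of $V$ such that, for every $s\in T$ with $I(s)\subseteq I(t)$,
\[ \sum_{i\in I(s)}\chi_i(s)=1\iff s=t|I(s). \]
Lifts exist, because different $s$ constrain different values. A lift determines $t$, and its nonempty subsets are lifts of the contractions of $t$. So the lifts span a fan $X$ of faces of $\R^V_{\geq0}$. Reading coordinates as edge lengths gives a map $|X|\to\Mtrg$ satisfying condition (2) of Definition~\ref{d:cover}.

Let $B$ be the group of families $(\beta_i)_{i=1}^n$, with $(i,\beta_i)\in V$, such that $\sum_{i\in I(s)}\beta_i(s)=0$ for all $s\in T$. It acts on $V$ by addition and preserves the set of lifts of each $t$. It is transitive on that set. Indeed, the difference of two lifts satisfies the defining equation when $I(s)\subseteq I(t)$, and for any other $s$ we can satisfy the equation by using a label outside $I(t)$. The group $S_n$ acts by relabeling. Thus two points of $|X|$ give isomorphic tropical curves exactly when they lie in one orbit of $B\rtimes S_n$. Continuity in both directions follows as in Proposition~\ref{p:ag}.
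\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The fan $X$ of Proposition~\ref{p:ag} is pure and connected in codimension one, because the second Voronoi decomposition is. Theorem~\ref{t:balance} then gives
\[ |\Sigma|/(G_0\rtimes\Gamma)=|X|/\Gamma=\Atrg, \]
and both maps identify cones together with their lattices.

The spaces $\Mtrg$ and $\Acogrg$ are pure of dimension $3g-3$ \cite[Sections 3.2 and 5.2]{bmv}. For $\Acogrg$, apply Theorem~\ref{t:balance} to its preimage in $X$. For $\Mtrg$, apply it to the fan of Proposition~\ref{p:mg}.
\end{proof}

\section{Covers by complete fans}

The fans constructed above are much larger than those of $\mathbb P^3$ and $\mathbb P^6$. We now show that the shape of a cover must change in genus 4. The obstruction is local, and lies at the forms of rank $g-1$. Put $d=\binom{g+1}2$.

We use the Siegel property of reduction theory: every rational polyhedral cone contained in $\Srt$ is covered by finitely many secondary cones. See \cite[Chapter II]{amrt} or \cite{looijenga}.

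\begin{proposition}\label{p:local}
For $g\geq3$, there is a point $x\in\Atrg$ with
\[ \dim H_{d-g+3}(\Atrg,\Atrg\setminus\{x\};\Q)=\binom{g-1}2. \]
\end{proposition}

\begin{proof}
Take a maximal secondary cone in genus $g-1$, and extend its forms by a zero row and column. This gives a secondary cone $\tau$ of dimension $d-g$. Choose a rational form $Q_0$ in the relative interior of $\tau$ whose only automorphisms on $\Z^{g-1}$ are $\pm1$, and let $x=[Q_0]$.

Write $(b,c)\in\R^{g-1}\times\R$ for the last column of a form. These are coordinates on $\Sym_g/\sspan\tau$. A semidefinite form with $c=0$ has $b=0$. So for each secondary cone $\sigma\supsetneq\tau$, the slice $c=1$ of $\sigma/\tau$ is a polytope in $\R^{g-1}$. These polytopes form the link $L$ of $\tau$.

We claim that $L$ is a locally finite subdivision of $\R^{g-1}$. Let $B\subset\R^{g-1}$ be a rational polytope. Let $\Pi$ be the cone generated by $Q_0$ and the forms $vv^T$, where $v=(b,1)$ and $b$ is a vertex of $B$. Every $b\in B$ gives the last column $(b,1)$ of some $Q\in\Pi$. Cover $\Pi$ by finitely many secondary cones. For small $\varepsilon>0$, the form $Q_0+\varepsilon Q$ lies in one of these that contains $Q_0$, and hence $\tau$. So finitely many cells of $L$ cover $B$, which proves the claim.

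The stabilizer of $Q_0$ in $GL_g(\Z)$ consists of the maps $e_g\mapsto\pm e_g$, $e_i\mapsto\epsilon e_i+n_ie_g$ for $i<g$, where $\epsilon=\pm1$ and $n_i\in\Z$. It acts trivially on $\tau$, and it acts on $L$ by the maps $b\mapsto\pm b+n$ with $n\in\Z^{g-1}$. A small conical neighborhood of $Q_0$ in the second Voronoi complex, modulo this stabilizer, is a neighborhood of $x$. It is homeomorphic to the product of $\R^{d-g}$ with the open cone over
\[ L/\Stab(Q_0)=(\R/\Z)^{g-1}/\pm1. \]
The group in the statement is therefore the second rational homology group of this quotient. Since $-1$ acts trivially on $H_2((\R/\Z)^{g-1};\Q)=\bigwedge^2\Q^{g-1}$, the proposition follows.
\end{proof}

A fan $\Sigma$ of dimension $d$ is {\bf Cohen--Macaulay} over $\Q$ if the rational local homology of $|\Sigma|$ at every point is concentrated in degree $d$. Complete fans have this property, and so do Bergman fans of matroids.

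\begin{theorem}\label{t:cm}
Let $g\geq4$, and let a finite group $G$ act on a fan $\Sigma$, permuting its cones by linear maps. If $|\Sigma|/G$ is homeomorphic to $\Atrg$, then $\Sigma$ is not Cohen--Macaulay over $\Q$.
\end{theorem}

\begin{proof}
The fan has dimension $d$. Let $y\in|\Sigma|$ lie over the point $x$ of Proposition~\ref{p:local}. By transfer, the rational local homology at $x$ is the $\Stab(y)$-invariant part of the rational local homology at $y$. So the latter is nonzero in degree $d-g+3<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complete}]
For $g\geq4$, apply Theorem~\ref{t:cm}. For $g=1$, take $\R/\pm1$. For $g=2,3$, we check that the maps of \cite[Section 7]{chan} are Galois.

The rays of the fans of $\mathbb P^3$ and $\mathbb P^6$ are indexed there by the elements of the uniform matroid $U^2_4$ and of the Fano matroid, respectively. Each cone maps isomorphically, with its lattice, to a secondary cone. By \cite[Theorem 5.10, Lemma 5.13]{chan}, two points have the same image exactly when some matroid isomorphism between their supports matches their coordinates. Every such isomorphism extends to an automorphism of the whole matroid. This is clear for $U^2_4$. For the Fano matroid, it holds because an isomorphism between subsets of $\mathbb F_2^3$ extends linearly to their spans. So the two maps are the quotients by $S_4$ and by $GL_3(\mathbb F_2)$.
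\end{proof}

\begin{corollary}\label{c:level}
Let $g\geq4$, and let $\Gamma'$ be a normal subgroup of finite index in $GL_g(\Z)$. Then the quotient of the second Voronoi decomposition by $\Gamma'$ is not isomorphic, as a cone complex, to a fan that satisfies the balancing condition for some choice of positive weights.
\end{corollary}

\begin{proof}
The quotient is connected in codimension one, and each of its walls lies in at most two maximal cones. In a fan balanced with positive weights, such a wall lies in exactly two, and they span the same subspace and lie on opposite sides of the wall. The fan would then be complete in its span. This contradicts Theorem~\ref{t:cm}, with $G=GL_g(\Z)/\Gamma'$.
\end{proof}

\begin{remark}
Thus, for $g\geq4$, branching along walls, which the group $G_0$ of Section 4 supplies, cannot be avoided. Our proof gives no useful bound on the size of this group, and it would be interesting to find a small balanced cover of $A^{\mathrm{tr}}_4$. We also do not know whether the covers of Theorem~\ref{t:main} can be chosen to be tropicalizations of irreducible varieties.
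\end{remark}

\begin{thebibliography}{99}

\bibitem{alexeev} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. 155 (2002), 611--708.

\bibitem{amrt} A.~Ash, D.~Mumford, M.~Rapoport, Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem{abbcv1} E.~Assaf, M.~Brandt, J.~Bruce, M.~Chan, R.~Vlad, \emph{Tropicalizations of locally symmetric varieties}, arXiv:2505.10504.

\bibitem{abbcv2} E.~Assaf, M.~Brandt, J.~Bruce, M.~Chan, R.~Vlad, \emph{Level structures on tropical abelian varieties}, arXiv:2609.14895.

\bibitem{bmv} S.~Brannetti, M.~Melo, F.~Viviani, \emph{On the tropical Torelli map}, Adv. Math. 226 (2011), 2546--2586.

\bibitem{chan} M.~Chan, \emph{Combinatorics of the tropical Torelli map}, Algebra Number Theory 6 (2012), 1133--1169; arXiv:1012.4539.

\bibitem{cmv} M.~Chan, M.~Melo, F.~Viviani, \emph{Tropical Teichm\"uller and Siegel spaces}, arXiv:1207.2443.

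\bibitem{cs} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London A 436 (1992), 55--68.

\bibitem{gkz} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{hkn} J.~Hubi\v cka, M.~Kone\v cn\'y, J.~Ne\v set\v ril, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{looijenga} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014); arXiv:0908.0165.

\bibitem{ms} D.~Maclagan, B.~Sturmfels, \emph{Introduction to tropical geometry}, American Mathematical Society, 2015.

\bibitem{mandelshtam} Y.~Mandelshtam, \emph{Nonnegative conorms, regular matroids, and the tropical Schottky problem}, arXiv:2608.28783.

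\bibitem{v} F.~Vallentin, \emph{Sphere coverings, lattices, and tilings (in low dimensions)}, Ph.D. thesis, Technische Universit\"at M\"unchen, 2003.

\bibitem{voronoi} G.~Voronoi, \emph{Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Deuxi\`eme m\'emoire}, J. Reine Angew. Math. 134 (1908), 198--287.

\end{thebibliography}

\end{document}
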